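# A Speed Limit for Arbitrary Density Minima in Transonic Bose–Einstein Condensate Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark solitons are expected to be unable to advance against a supersonic condensate flow. This expectation rests on a local-density argument, restricted to defects that stay on the soliton branch. We prove it for arbitrary density minima of the one-dimensional Gross–Pitaevskii field, assuming only a bound on the energy of the disturbance. In a slowly varying flow of velocity $v$ and sound speed $c$, any tracked dip of relative depth at least $D$ has mean velocity within $c\sqrt{1-D}$ of $v$, up to an arbitrarily small error. A tracked minimum is, moreover, close to a dark soliton at most times. For a monotone horizon of any steepness, the speed limit holds for all times with the asymptotic values of $v$ and $c$, and no dip returns from beyond a finite distance behind the horizon. A soliton launched far inside the supersonic region survives forever, which shows that the limit is sharp. An explicit example shows that the energy bound is necessary.

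## I. Introduction

A condensate that accelerates through its own sound speed traps long-wavelength phonons and so provides a laboratory analogue of a black hole [1,2]. The trapping is not absolute, because short Bogoliubov waves are faster than sound. Whether the horizon also confines a finite density depletion is therefore a dynamical question.

Silva [3] addressed this question for dark solitons. A soliton moves through the fluid more slowly than sound, so to leading local-density order its position satisfies $v-c<\dot X<v+c$, and upstream motion ceases where $v>c$. Simulations support this criterion. Reference [3] stresses, however, that it presupposes a regular soliton and gives no rigorous bound for general minima of the density.

Other descriptions of defects in nonuniform flows also start from a soliton. Adiabatic equations of motion were derived formally by Busch and Anglin [4] and by Ivanov and Kamchatnov [5]. Holmer and Malik [6] recently justified such equations for a field of gradient $h$ coupled to the renormalized momentum density. Their theorem covers data within $O(\sqrt h)$ of a gray soliton and times of order $h^{-1}\log(1/h)$. In a homogeneous condensate, asymptotic stability and Liouville theorems are known near a soliton [7,8], and inverse scattering gives the long-time behavior of sufficiently localized data [9]. Relaxation toward a black-hole flow was studied by linear theory, Whitham theory and simulation in Ref. [10].

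Here we remove the soliton hypothesis. Theorem 1 gives a sharp, depth-dependent speed limit for every persistent dip of every solution with bounded energy. Theorem 2 extends it to all times and to monotone horizons of arbitrary steepness. Theorem 3 shows that a soliton deep inside the horizon never decays.

The mechanism is statistical. Seen from a dip that lives long enough, the field has stationary statistics. Radiation dephases and solitons of different speeds separate, so a stationary ensemble can contain only a single soliton. The link between stationarity and reflectionless potentials is inspired by the work of Kotani and Remling [11].

Section II defines the model and the tracked dips, and Section III treats the homogeneous condensate. Sections IV and V prove the local and global speed limits. Section VI proves the survival of a captured soliton, and Section VII discusses the hypotheses. The Appendix constructs the scattering solutions.

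## II. Gross–Pitaevskii model and tracked density dips

With $\hbar=m=1$, the order parameter obeys

$$i\psi_t=-\tfrac12\psi_{xx}+V(x)\psi+g(x)|\psi|^2\psi .\tag{1}$$

Let $\psi_0=\sqrt{\rho}\,e^{i\theta_0-i\mu t}$ be a stationary solution, with velocity $v=\theta_0'$, constant current $J=\rho v$ and sound speed $c=\sqrt{g\rho}$. We assume that $\rho$ and $c$ have bounded derivatives of all orders, and that $\Lambda^{-1}\le\rho,c\le\Lambda$ and $0\le v\le\Lambda$.

We call the background a *black-hole profile* if

$$\rho'\le0,\qquad c'<0,\qquad v_L<c_L,\qquad v_R>c_R,$$

where $L$ and $R$ label the limits at $-\infty$ and $+\infty$. The Mach number $M=v/c$ then equals one at a single point $x_H$. The transonic tanh backgrounds of Ref. [3] are of this type.

Factoring out the background as in Ref. [12], we set $w=\psi/\psi_0$ and $\eta=1-|w|^2$. Then

$$i(w_t+vw_x)=-\frac{(\rho w_x)_x}{2\rho}-c^2\eta w .\tag{2}$$

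The size of the disturbance is measured by

$$E[w]=\frac12\int\left(\rho|w_x|^2+\rho c^2\eta^2\right)dx .\tag{3}$$

Let $\mathcal X$ be the set of fields with $E<\infty$. Each datum in $\mathcal X$ generates a unique global solution in $w(0)+C(\mathbb R;H^1)$, which is an $H^1$ limit of smooth solutions on bounded time intervals. The standard argument [13] applies. If $w_*$ is a mollification of $w(0)$, then $\psi-\psi_0w_*$ solves a Schrödinger equation whose nonlinearity is locally Lipschitz on $H^s$, $s=1,2,\dots$. Equation (4) below prevents blow-up.

To compute $\dot E$, put $G=-(\rho w_x)_x-2\rho c^2\eta w$. Then $\dot E=\operatorname{Re}\int\bar w_tG$, and Eq. (2) reads $G=2i\rho(w_t+vw_x)$. Hence $\dot E=-\operatorname{Re}\int v\bar w_xG$. Integrating by parts with $(v/\rho)'=2v'/\rho$ gives

$$\dot E=-\int\left(\rho v'|w_x|^2-Jcc'\eta^2\right)dx .\tag{4}$$

For a black-hole profile, $E$ is nonincreasing. This is the same sign mechanism as in relative-energy estimates for rarefaction waves [14].

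If $E\le E_*$, then $w$ is bounded, and for $|t-t'|\le1$

$$|w(x,t)-w(x',t')|\le C\left(|x-x'|^{1/2}+|t-t'|^{1/4}\right),\tag{5}$$

with $C=C(\Lambda,E_*)$. The spatial part follows from the Cauchy–Schwarz inequality. For the temporal part, average $w$ with weight $\rho$ against a bump of width $h\le1$. The average differs from $w$ by $O(h^{1/2})$, and by Eq. (2) its time derivative is $O(h^{-3/2})$. Now take $h=|t-t'|^{1/2}$. Only the energy near the points concerned is used.

**Lemma 1.** Consider solutions of Eq. (2) on a fixed time interval, with energy at most $E_*$ on spatial intervals that exhaust $\mathbb R$. Suppose their coefficients converge locally uniformly to constants. Then a subsequence converges locally uniformly to a solution of the constant-coefficient equation with energy at most $E_*$. This limit is determined by its initial value.

*Proof.* Equation (5) and the Arzelà–Ascoli theorem give a limit. It is a weak solution, and its energy is bounded by lower semicontinuity. Let $z$ be the difference of two such solutions with equal data. Then $z_x\in L^\infty_tL^2$ and $z_t\in L^\infty_tH^{-1}$, so $z\in L^\infty_tH^1$. Since both solutions are bounded, $\frac{d}{dt}\|z\|_2^2\le C\|z\|_2^2$, and $z=0$. ∎

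**Tracks.** Fix a sampling time $\Delta>0$, a search radius $W$ and a depth $D\in(0,1]$. A *track* is a finite or infinite sequence of positions $X_n$, at times $t_n=t_0+n\Delta$ with $t_0\ge0$, such that

$$|X_{n+1}-X_n|\le W,\qquad r_n:=|w(X_n,t_n)|\le\sqrt{1-D}.\tag{6}$$

It is *centered* if each $X_n$ minimizes $|\psi(\cdot,t_n)|$ on $[X_n-\ell,X_n+\ell]$, for a fixed $\ell>0$. This formalizes the tracking procedure of Ref. [3].

Every continuous curve along which $\eta\ge D$ yields a track, with $W$ depending only on $\Lambda,E_*,D,\Delta$. Indeed, by Eq. (5), during a short fixed time the curve stays in one component of $\{\eta(\cdot,t)\ge D/2\}$. Such a component has length at most $4\|\eta\|_2^2/D^2$.

## III. Homogeneous condensate and rigidity of persistent dips

For constant coefficients, the substitution $w(x,t)=q(c(x-vt),c^2t)$ gives

$$iq_t=-\tfrac12q_{xx}-\eta q,\qquad \eta=1-|q|^2 .\tag{7}$$

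The conserved energy is $E_0[q]=\frac12\int(|q_x|^2+\eta^2)=E/(\rho c)$. The dark solitons are $q=e^{i\theta}S_u(x-x_0-ut)$, where

$$S_u(x)=\beta\tanh(\beta x)+iu,\qquad\beta=\sqrt{1-u^2},\qquad|u|<1 .\tag{8}$$

Their minimum modulus is $|u|$. Up to phase and translation, $S_u$ is the only nonconstant finite-energy solution of $\frac12q''-iuq'=(|q|^2-1)q$ [15, Theorem 1].

### A. Scattering solutions

Equation (7) is the compatibility condition of $y_x=\mathsf Uy$ and $y_t=\mathsf Vy$ [16], with

$$\mathsf U=-i\lambda\sigma_3+Q,\qquad \mathsf V=\lambda\mathsf U+\tfrac i2\sigma_3(\eta+Q_x),\qquad Q=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix}.$$

Let $\Sigma=(-\infty,-1]\cup[1,\infty)$ and $k=i\sqrt{1-\lambda^2}$, so that $\operatorname{Im}k>0$ off $\Sigma$. Values on $\Sigma$ are limits from the upper half-plane $\mathbb C_+$.

**Lemma 2.** For $q\in\mathcal X$ and $\lambda\notin\Sigma$, the equation $y_x=\mathsf Uy$ has nonzero solutions $y^\pm(x;q)$ that decay exponentially as $x\to\pm\infty$. They are analytic in $\lambda$, Borel in $q$, and fixed up to $\lambda$-independent signs. They have finite nonzero limits at almost every $\lambda\in\Sigma$.

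If $q(x,t)$ solves Eq. (7) with datum $q$, then for $t\ge0$, up to such signs,

$$y^\pm\big(0;q(x+\cdot,t)\big)=e^{\mp i\Theta}\,Y\,y^\pm(0;q),\qquad\Theta=k(x+\lambda t)+\frac{\lambda\Pi+\Xi}{2k}.\tag{9}$$

Here $Y(x,t;\lambda)$ is entire in $\lambda$, has determinant one, and lies in $SU(1,1)$ for real $\lambda$. The real functions $\Pi(x,t)$ and $\Xi(x,t)$ are independent of $\lambda$ and are $O((1+|x|+t)^{1/2})$.

The proof is in the Appendix. Define $f_+=y_1^+/y_2^+$ and $f_-=y_2^-/y_1^-$. The identity

$$\partial_x(|y_1|^2-|y_2|^2)=2\operatorname{Im}\lambda\,|y|^2$$

shows that $|f_\pm|<1$ in $\mathbb C_+$ and $|f_\pm|=1$ on $(-1,1)$.

### B. Stationary ensembles

Let $\mathcal K=\{q:E_0[q]\le\Lambda^2E_*\}$, with the topology of locally uniform convergence. It is compact, and by Lemma 1 the flow of Eq. (7) is jointly continuous on it. On the compact metrizable space

$$\Omega=\mathcal K\times[\Lambda^{-2}\Delta,\Lambda^2\Delta]\times[-W',W']^{\mathbb N},\qquad W'=\Lambda(W+\Lambda\Delta),$$

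define the continuous map

$$T\big(q,\tau,(d_0,d_1,\dots)\big)=\big(q(d_0+\cdot,\tau),\tau,(d_1,d_2,\dots)\big).$$

It evolves the field for a time $\tau$ and moves the observer by $d_0$.

**Proposition 1.** Let $\nu$ be a $T$-ergodic probability measure under which $q$ is almost surely nonconstant. Then $u=\int(d_0/\tau)\,d\nu$ lies in $(-1,1)$, and almost surely $q=e^{i\theta}S_u(\cdot-x_0)$ for some $\theta$ and $x_0$.

*Proof.* By ergodicity $\tau$ is almost surely constant. Put $\xi_n=d_0+\dots+d_{n-1}$, $q_n=q(\xi_n+\cdot,n\tau)$ and $\Theta_n=\Theta(\xi_n,n\tau)$. All the $q_n$ have the same law. Birkhoff's theorem and Lemma 2 give, almost surely,

$$\frac{\Theta_n(\lambda)}{n\tau}\longrightarrow k(\lambda)(u+\lambda).\tag{10}$$

The convergence holds with all $\lambda$ derivatives, locally uniformly away from $\pm1$.

*Step 1: there is no radiation.* For almost every $\lambda\in\Sigma$ define, at $x=0$,

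$$\mathcal R(q;\lambda)=\frac{\det(\sigma_1\overline{y^+},y^-)}{\det(y^+,y^-)}=\frac{\overline{y_2^+}}{y_2^+}\;\frac{\bar f_+-f_-}{1-f_+f_-}.$$

The denominator $1-f_+f_-$ is a nonzero bounded analytic function, so its boundary values vanish only on a null set. Also $|\mathcal R|\le1$.

Matrices in $SU(1,1)$ commute with the map $y\mapsto\sigma_1\bar y$. Equation (9) therefore gives $\mathcal R(q_n)=e^{2i\Theta_n}\mathcal R(q)$. The derivative of the limit in Eq. (10) is $(2\lambda^2+u\lambda-1)/k$, which has at most two zeros. For a bounded interval $I\subset\Sigma$, approximate $\mathcal R(q)1_I$ in $L^1$ by smooth functions supported away from these zeros and from $\pm1$. Integration by parts yields

$$\int_I\mathcal R(q_n)\,d\lambda\longrightarrow0\quad\text{almost surely}.$$

The law of this integral does not depend on $n$, so the integral vanishes almost surely. Taking all $I$ with rational endpoints gives $\mathcal R=0$. By Eq. (9) with $t=0$, the same holds for every translate of $q$. Thus at every $x$,

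$$f_-=\bar f_+\quad\text{almost everywhere on }\Sigma .\tag{11}$$

*Step 2: there is at most one bound state.* For $\lambda\notin\Sigma$, the quantity $|\det(y^+,y^-)|$ is $T$-invariant by Eq. (9). By ergodicity and continuity in $\lambda$, it is almost surely a fixed function of $\lambda$.

Let $\lambda_1\in(-1,1)$ be a zero of this function, so that $y^+$ and $y^-$ are parallel there. Then $\gamma(q)=\log(|y^+(0)|/|y^-(0)|)$ satisfies

$$\gamma(q_n)-\gamma(q)=2\operatorname{Im}\Theta_n(\lambda_1).$$

The left side divided by $n$ tends to zero in probability, because $\gamma(q_n)$ has a fixed law. Equation (10) forces $\lambda_1=-u$.

*Step 3: reconstruction.* We use the squared-eigenfunction method [17]. Let $\lambda_1$ be the zero of Step 2 if there is one, and an arbitrary point of $(-1,1)$ otherwise. Set

$$G_0=\frac{1+f_+f_-}{1-f_+f_-},\qquad G_1=\frac{2f_+}{1-f_+f_-},\qquad G_2=\frac{2f_-}{1-f_+f_-}.$$

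These are bilinear expressions in $y^+$ and $y^-$ divided by their constant Wronskian. They are therefore analytic on $(-1,1)$ except possibly at $\lambda_1$, and they obey

$$\partial_xG_1=-2i\lambda G_1+2qG_0,\qquad G_0^2-G_1G_2=1 .\tag{12}$$

For $|\omega|=1$, let $F=G_0+\frac12(\omega G_1+\bar\omega G_2)$. Then

$$\frac1F=\frac12\left[\frac{1-\omega f_+}{1+\omega f_+}+\frac{1-\bar\omega f_-}{1+\bar\omega f_-}\right].$$

Hence $\operatorname{Re}F>0$ in $\mathbb C_+$, and by Eq. (11), $F>0$ almost everywhere on $\Sigma$. On $(-1,1)$, the Herglotz function $iF$ is real and has at most one pole, which is simple. It increases between poles, so it has at most two zeros there.

Consequently $\arg(kF)$ is a bounded harmonic function whose boundary values form a step function, with finitely many steps and values in $\pi\mathbb Z$. The Poisson formula shows that $kF$ is a real rational function. It has no pole at $\pm1$, because the Herglotz bound gives $kF=O(s^{-1/2})$ at $\lambda=\pm1+is$. At infinity $F\sim C\lambda^p$ with $C$ real and $p$ an integer, and $\operatorname{Re}F>0$ forces $p=0$ and $C>0$.

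Thus $k(\lambda-\lambda_1)F$ is a real quadratic polynomial with positive leading coefficient. Taking $\omega=\pm1,\pm i$, we find

$$k(\lambda-\lambda_1)\,(G_0,G_1,G_2)=\sum_{j=0}^2(a_j,b_j,\bar b_j)\lambda^j,$$

with $a_j(x)$ real and $a_2>0$. Comparing powers of $\lambda$ in Eq. (12), with $k^2=\lambda^2-1$, gives successively

$$b_2=0,\quad a_2=1,\quad a_1=-\lambda_1,\quad b_1=-iq,\quad a_0=\tfrac12(|q|^2-1),\quad b_0=\tfrac12q'+i\lambda_1q .$$

The remaining relation $b_0'=2qa_0$ reads

$$\tfrac12q''+i\lambda_1q'=(|q|^2-1)q .$$

If there were no zero in Step 2, this would hold for every $\lambda_1\in(-1,1)$, and $q$ would be constant. Hence $\lambda_1=-u$, and $q$ is the soliton of speed $u$. ∎

## IV. Local speed limit in a stationary flow

**Theorem 1.** Fix $\Lambda,E_*,\Delta,W,D,\ell$ and $\delta>0$. There is $N_0$ such that for each $N\ge N_0$ there is $\epsilon>0$ with the following property.

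Let $X_0,\dots,X_N$ be a track of any solution. Suppose that on the window $|x-X_0|\le1/\epsilon$ one has $|\rho'|+|c'|\le\epsilon$, and that the energy in this window is at most $E_*$ for $t_0\le t\le t_N$. Write $v=v(X_0)$ and $c=c(X_0)$.

(a) The mean velocity obeys

$$\left|\frac{X_N-X_0}{N\Delta}-v\right|\le\frac cN\sum_{n<N}r_n+\delta\le c\sqrt{1-D}+\delta .\tag{13}$$

(b) If the track is centered, then for all but at most $\delta N$ indices $n<N$ there are $u_n\in(-1,1)$ and $\theta_n$ such that

$$\sup_{|x|\le1/\delta}\left|w(X_n+x,t_n)-e^{i\theta_n}S_{u_n}(cx)\right|\le\delta,\qquad\left|\frac{X_{n+1}-X_n}{\Delta}-v-cu_n\right|\le\delta .\tag{14}$$

Since $cr_n=\sqrt{g|\psi|^2}$ in a uniform flow, part (a) says that on average a dip cannot outrun the sound speed evaluated inside the dip. Part (b) shows that the relations between depth, phase jump and velocity, used as diagnostics in Ref. [3], hold automatically at most times.

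*Proof.* We start with a standard consequence of compactness. Let $\Omega'\subset\Omega$ be closed, and let $\Phi$ be continuous with $\int\Phi\,d\nu\le0$ for every invariant probability measure carried by $\Omega'$. Then for each $\delta'>0$, the average of $\Phi$ over any sufficiently long orbit segment in $\Omega'$ is at most $\delta'$. Otherwise the empirical measures of longer and longer violating segments would have a weak limit point. It would be invariant, be carried by $\Omega'$, and satisfy $\int\Phi\,d\nu\ge\delta'$.

Now take constant coefficients. A track defines an orbit segment of $T$ in $\Omega'=\{|q(0)|^2\le1-D\}$, with

$$\tau=c^2\Delta,\qquad d_n=c(X_{n+1}-X_n-v\Delta),$$

and $d_n=0$ for $n\ge N$. Proposition 1 applies to each ergodic component of an invariant measure on $\Omega'$. Since $|S_u|\ge|u|$ everywhere, both functions $\Phi=\pm d_0/\tau-|q(0)|$ have nonpositive integral. This proves (a) with $\delta/2$ in place of $\delta$, for all large $N$.

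For (b), add to $\Omega'$ the closed condition that $|q(0)|\le|q(x)|$ for $|x|\le\ell/\Lambda$. The modulus of a soliton has only one local minimum. Under an invariant measure, both $q$ and its image under $T$ are therefore solitons centered at the origin. The measure is thus carried by the compact set

$$\mathcal S=\{q=e^{i\theta}S_u,\ \ u^2\le1-D,\ \ d_0=u\tau\}.$$

Taking $\Phi=\operatorname{dist}(\cdot,\mathcal S)$ and applying Markov's inequality proves (b) with $\delta/2$, for all large $N$.

Finally, fix such an $N$ and suppose the theorem fails along a sequence $\epsilon_j\to0$. Translate $(X_0,t_0)$ to the origin. Since $v'=-v\rho'/\rho$, all coefficients converge locally uniformly to constants along a subsequence. By Lemma 1, the solutions and the finitely many positions $X_n$ converge, along a further subsequence, to a constant-coefficient solution and a track of it. The limiting track is centered if the original ones are. It satisfies the conclusions with $\delta/2$, so the original tracks satisfy them with $\delta$ for large $j$. This is a contradiction. ∎

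**Corollary.** Given $\delta>0$, there are $\epsilon$ and $C$, depending only on $\delta,\Lambda,E_*,\Delta,W,D$, such that the following holds. If $|\rho'|+|c'|\le\epsilon$ everywhere and $E\le E_*$ for the duration of a track, then, whatever its length,

$$\Big|X_N-X_0-\Delta\sum_{n<N}v(X_n)\Big|\le\Delta\sum_{n<N}\big[c(X_n)r_n+\delta\big]+C .\tag{15}$$

*Proof.* Apply Eq. (13) with $\delta/2$ to consecutive blocks of $N_0$ steps. Within a block, $v$ and $c$ vary by $O(\epsilon N_0W)$, and their total variation is below $\delta/2$ for small $\epsilon$. The last incomplete block contributes at most $N_0(W+\Lambda\Delta)$. ∎

No monotonicity is needed here. By Eq. (4), $E(t)\le E(0)e^{C'\epsilon t}$, so a bound on the initial energy suffices for times of order $1/\epsilon$. For a black-hole profile it suffices for all times.

In the region where $v-c\sqrt{1-D}\ge\delta$, a dip can gain at most the distance $C$ against the flow, however wide that region is. The barrier for depth $D$ therefore lies at $M=\sqrt{1-D}$, on the subsonic side of the horizon.

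## V. Blocking at a horizon of arbitrary steepness

**Theorem 2.** Fix a black-hole profile and $E_*,\Delta,W,D$. Consider all solutions with $E[w(0)]\le E_*$.

(a) For each $\delta>0$ there is $C$ such that every track contained in $x\ge x_H$ satisfies

$$|X_N-X_0-v_RN\Delta|\le\big(c_R\sqrt{1-D}+\delta\big)N\Delta+C .\tag{16}$$

Tracks contained in $x\le x_H$ satisfy the same bound with $v_L$ and $c_L$.

(b) There is a finite distance $d$ such that every track with $X_0>x_H+d$ remains in $x>x_H$.

(c) Every infinite track tends to $+\infty$ or to $-\infty$. In the first case, all limit points of $X_n/t_n$ lie in

$$\big[v_R-c_R\sqrt{1-D},\ v_R+c_R\sqrt{1-D}\big].\tag{17}$$

The second case requires $D\le1-M_L^2$, and the limit points then lie in $[v_L-c_L\sqrt{1-D},\,0]$.

In particular, no dip stalls forever, and every persistent dip with $D>1-M_L^2$ is swallowed.

*Proof.* By Eq. (4), $E(t)\le E_*$ for $t\ge0$, and

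$$J\int_0^\infty\!\!\int c|c'|\,\eta^2\,dx\,dt\le E_* .\tag{18}$$

By Eq. (5), there is a fixed $h\le\min(1,\sqrt\Delta)$ such that $\eta\ge D/2$ on each box $|x-X_n|\le h$, $t_n\le t<t_n+h^2$. These boxes are disjoint, and $c|c'|$ has a positive minimum on every compact interval. Hence for each $A$, the number of samples with $|X_n|\le A$ is bounded by a constant $n(A)$, independent of the solution and the track.

Take $N_0$ and $\epsilon$ from Theorem 1 with $\delta/2$. The derivatives $\rho'$ and $c'$ tend to zero at infinity, since they are integrable and uniformly continuous. Choose $A>|x_H|$ so large that the gradient hypothesis of Theorem 1 holds whenever $|X_0|>A$. Enlarge $A$ so that the deviations of $v$ and $c$ from their limits sum to at most $\delta/2$ there.

Split the track into blocks of $N_0$ steps. Equation (13) applies to every complete block that starts in $|x|>A$. There are at most $n(A)+1$ other blocks, each contributing at most $N_0(W+\Lambda\Delta)$. Summation proves (a).

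For (b), take $\delta=v_R-c_R$. Equation (16) gives $X_n\ge X_0-C$ as long as the track stays in $x\ge x_H$. The next step changes the position by at most $W$, so $d=C+W$ suffices by induction.

For (c), the track has bounded jumps and visits each bounded interval finitely often. It therefore tends to one of $\pm\infty$. Apply (a) to its tail and let $\delta\to0$. If $X_n\to-\infty$, the limit points are also nonpositive, which requires $v_L\le c_L\sqrt{1-D}$. ∎

## VI. Energy–momentum balance and survival of a captured soliton

Theorem 2 constrains a dip for as long as it exists. We now show that a soliton placed far behind the horizon exists forever, although the background may be steep and the flow around it is supersonic.

We use the untwisted momentum of Ref. [18],

$$P[w]=\lim_{A\to\infty}\left(\int_{-A}^A\operatorname{Im}(\bar ww_x)\,dx-\arg w(A)+\arg w(-A)\right)\bmod2\pi .$$

It is defined on all of $\mathcal X$, and $P[w+z]=P[w]+\operatorname{Im}\int(2\bar zw_x+\bar zz_x)$ for $z\in H^1$. For the soliton,

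$$P[S_u]=2(\arccos u-u\beta),\qquad E_0[S_u]=\tfrac43\beta^3 .$$

These relations define a $2\pi$-periodic dispersion curve $\mathcal E(P)$ with $\mathcal E(0)=0$. Its slope is $u$, so its Lipschitz constant is one.

We need two published facts [15, Theorems 2 and 3; 18, Theorem 4], stated in our units.

1. Every $q\in\mathcal X$ satisfies $E_0[q]\ge\mathcal E(P[q])$.
2. If $P[q_j]\to P[S_u]$ and $E_0[q_j]\to E_0[S_u]$, then a subsequence converges to $S_u$ locally uniformly, after translations and a phase rotation. Moreover, $q_j'$ and $1-|q_j|^2$ converge in $L^2$.

**Theorem 3.** Fix a black-hole profile, $u\in(-1,1)$, $\Delta>0$ and $\delta>0$. Suppose that $w(x,0)=S_u(c_R(x-x_0))+z(x)$, with $x_0$ sufficiently large and $\|z\|_{H^1}$ sufficiently small. Let $X(t)$ be any global minimum point of $|w(\cdot,t)|$. Then for all $t\ge0$,

$$\min_\theta\sup_{|x|\le1/\delta}\left|w(X(t)+x,t)-e^{i\theta}S_u(c_Rx)\right|\le\delta,\qquad\sup_x\left||w(X(t)+x,t)|^2-|S_u(c_Rx)|^2\right|\le\delta,\tag{19}$$

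and for all integers $n\ge0$,

$$\left|\frac{X((n+1)\Delta)-X(n\Delta)}{\Delta}-v_R-c_Ru\right|\le\delta .\tag{20}$$

*Proof.* Lift $P(t)$ continuously to $\mathbb R$. For smooth solutions, $\dot P=2\operatorname{Im}\int\bar w_tw_x$. The identity $G=2i\rho(w_t+vw_x)$ of Section II gives $\dot E=-2J\operatorname{Im}\int\bar w_tw_x$. Thus $E+JP$ is conserved, and by approximation this holds for all solutions.

Since $\rho\ge\rho_R$ and $c\ge c_R$, fact 1 gives

$$E[w]\ge\rho_Rc_R\,E_0[w(\cdot/c_R)]\ge\rho_Rc_R\,\mathcal E(P).\tag{21}$$

The excess $Z=E-\rho_Rc_R\mathcal E(P)$ is therefore nonnegative. Let $\mathcal L(t)=E(0)-E(t)$, which is nonnegative by Eq. (4). Then $P(t)-P(0)=\mathcal L/J$. Using the Lipschitz bound on $\mathcal E$ and $J=\rho_Rv_R$, we obtain

$$0\le Z(t)\le Z(0)-\left(1-\frac1{M_R}\right)\mathcal L(t).\tag{22}$$

Because $M_R>1$, it follows that for all $t\ge0$,

$$Z(t)\le Z(0),\qquad|P(t)-P(0)|\le\frac{Z(0)}{\rho_R(v_R-c_R)} .\tag{23}$$

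As $x_0\to\infty$ and $\|z\|_{H^1}\to0$, we have $Z(0)\to0$ and $P(0)\to P[S_u]$. By Eqs. (21) and (23), the energy $E_0$ and the momentum of $w(\cdot/c_R,t)$ then tend to those of $S_u$, uniformly in $t\ge0$.

We conclude by the usual compactness argument [19], applying fact 2 along any sequence of data and times that would violate Eq. (19). By Eq. (5), convergence of $\eta$ in $L^2$ implies uniform convergence. The translation may thus be taken to be $X(t)$, and Eq. (19) follows.

For Eq. (20), we may assume $\delta<v_R-c_R$. Suppose it fails along a sequence of data with $x_0\to\infty$ and $z\to0$, and take the first failing index $n$ for each datum. All earlier steps are positive, so $X(n\Delta)\to\infty$.

Recenter at $(X(n\Delta),n\Delta)$. By Eq. (19) and Lemma 1, a subsequence of the solutions converges on one time step to a soliton of the downstream medium with velocity $v_R+c_Ru$. At the end of the step, $|w|^2\to u^2$ at the displacement $(v_R+c_Ru)\Delta$. The second bound in Eq. (19), whose tolerance tends to zero along the sequence, places the global minimum within $o(1)$ of this point. This contradicts the choice of $n$. ∎

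Supersonic flow is what makes this argument work. The energy lost to the accelerating background changes the momentum too little to compensate for that loss along the dispersion curve.

Theorem 3 includes the black soliton and every fixed shallow one. It supplies infinite tracks with depth arbitrarily close to $1-u^2$ and velocity arbitrarily close to $v_R+c_Ru$. For $D<1$ and $W>(v_R+c_R)\Delta$, neither endpoint of the interval (17) can therefore be improved.

## VII. Discussion

The speed limit involves a time average and constants that depend on the energy. Some such restriction is unavoidable, because an energetic disturbance can carry an almost empty dip out of the black hole at any speed.

**Proposition 2.** Fix a background and $A>0$. For large $\kappa$, there are a solution with $E=O(\kappa^2)$ and a smooth curve

$$X(t)=A-\tfrac12\kappa t+O(\kappa^{-1}),\qquad0\le t\le4A/\kappa,$$

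along which $|w|=O(\kappa^{-1/2})$.

*Proof.* Choose a real $\chi\in C_c^\infty$ with $\chi(s)=\sqrt{\rho(2A-s)}$ on $[A-1,3A+1]$. Let $z=\psi-\psi_0$ have initial value $\chi(x)e^{-i\kappa x}$.

While $\|z\|_\infty\le\|\chi\|_\infty+1$, we have $\|iz_t+\frac12z_{xx}\|_{H^s}\le C\|z\|_{H^s}$ for $s=0,1$. For $t\le4A/\kappa$, Duhamel's formula shows that $z$ differs from its free evolution by $O(\kappa^{-1})$ in $L^2$ and by $O(1)$ in $H^1$. The difference is therefore $O(\kappa^{-1/2})$ in $L^\infty$, which closes the bootstrap. Hence

$$z=\chi(x+\kappa t)\,e^{-i\kappa x-i\kappa^2t/2}+O(\kappa^{-1/2}).$$

Define $X(t)$ by setting $\kappa x+\kappa^2t/2+\theta_0(x)-\mu t$ equal to the odd multiple of $\pi$ nearest to $\kappa A$. This curve has the stated form. On it, the leading term of $z$ is opposite in phase to $\psi_0$, and its modulus is $\sqrt{\rho(X)}+O(\kappa^{-1})$. ∎

Thus no pointwise inequality $\dot X\ge v-c$ holds for general dips. Nor can the distance from which a continuous dip returns to the horizon be bounded independently of the energy.

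Several limitations remain. The constants in Theorems 1 and 2 come from compactness and are not explicit, so they do not certify a particular simulation. For general tracks we bound the limiting velocities but do not prove that there is only one. Theorem 2 uses the strict inequality $c'<0$, and Theorem 3 requires a launch point far downstream. All results concern the one-dimensional cubic mean-field equation, whose integrability enters through Proposition 1.

## VIII. Conclusion

The blocking criterion of Ref. [3] extends from the adiabatic soliton branch to all persistent density minima of the Gross–Pitaevskii field. At bounded energy, a dip of depth at least $D$ has mean speed at most $c\sqrt{1-D}$ relative to the fluid, up to the errors stated in Theorems 1 and 2. Its soliton character is a consequence of its persistence and need not be assumed. Behind a monotone horizon of any steepness, the limit holds for all times and is approached by solitons that never decay.

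## Appendix: Proof of Lemma 2

The construction follows the asymptotic integration method of Hartman and Wintner [20]. Renormalizing by mass and momentum is also the device used in Ref. [21].

### 1. Construction

Let $\zeta=\lambda-k$, $e_+=(-i\zeta,1)^T$ and $e_-=(1,i\zeta)^T$. These are eigenvectors of $\mathsf U_0=-i\lambda\sigma_3+\sigma_1$ with eigenvalues $\pm ik$, and they are independent for $\lambda\ne\pm1$. Let $j=\operatorname{Im}(\bar qq_x)$, and let $\varphi$ be a continuous argument of $q$ for large $|x|$. We seek solutions with

$$y^\pm=e^{\pm i\Theta_0}e^{i\varphi\sigma_3/2}\,[e_\pm+o(1)]\quad(x\to\pm\infty),\qquad\Theta_0=kx+\frac1{2k}\int_0^x(\lambda j+\eta).\tag{A1}$$

The integral is $O(|x|^{1/2})$, so these solutions decay exponentially. Since Wronskians are constant, every independent solution grows exponentially. Hence $y^\pm$ are unique apart from the sign arising from $\varphi\to\varphi+2\pi$. The reflection $q\mapsto\bar q(-x)$, $y\mapsto i\sigma_2y(-x)$ converts the problem at $+\infty$ into that at $-\infty$, so we treat $y^+$.

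On a half-line $x\ge x_0$ where $|q|\ge\frac12$, let $\tilde\varphi$ be a mollification of $\varphi$ and put $p=qe^{-i\tilde\varphi}-1$. Then $\varphi-\tilde\varphi$ and $m=(\tilde\varphi',\operatorname{Re}p,\operatorname{Im}p)$ belong to $H^1$. Writing $y=e^{i\tilde\varphi\sigma_3/2}(Ae_++Be_-)$ gives

$$\binom AB'=(ik\sigma_3+K)\binom AB .$$

Here $K$ is the matrix of $-\frac i2\tilde\varphi'\sigma_3+\operatorname{Re}p\,\sigma_1-\operatorname{Im}p\,\sigma_2$ in the basis $e_\pm$. It is traceless, linear in $m$ and analytic in $\lambda$. The spectral projection $\frac12(1+\mathsf U_0/ik)$ gives $K_{11}=i(\lambda\tilde\varphi'-2\operatorname{Re}p)/(2k)$. Therefore

$$K_{11}-\frac{i(\lambda j+\eta)}{2k}=\frac i{2k}\left[\lambda\eta\varphi'+\lambda(\tilde\varphi-\varphi)'+|p|^2\right],\tag{A2}$$

and the right side has a convergent integral at $+\infty$.

The ratio $s=B/A$ is obtained from

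$$s(x)=-\int_x^\infty e^{2ik(x'-x)}\left(K_{21}-2K_{11}s-K_{12}s^2\right)(x')\,dx' .$$

For $\lambda$ in a compact subset of $\mathbb C\setminus\Sigma$ and $x$ large, this is a contraction on $\{\sup|s|\le1\}$. Its solution is analytic in $\lambda$, tends to zero, and lies in $L^2$ by Young's inequality. Then $A'/A=ik+K_{11}+K_{12}s$ with $K_{12}s\in L^1$, and Eq. (A2) yields Eq. (A1). The construction uses countably many limits of Borel operations, so it is Borel in $q$.

### 2. Boundary values

Let $I\subset\Sigma\setminus\{\pm1\}$ be a compact interval, and let $\lambda$ range over a thin rectangle in $\mathbb C_+$ with base $I$. There $\operatorname{Im}k\ge c_1\operatorname{Im}\lambda$ for some $c_1>0$.

For $\lambda\in I$, the system conserves $|y_2|^2-|y_1|^2=(1-\zeta^2)(|A|^2-|B|^2)$. Hence $\operatorname{Re}K_{11}=0$ and $K_{21}=\bar K_{12}$ on $I$. On the rectangle it follows that

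$$|\operatorname{Re}K_{11}|+|K_{12}-\bar K_{21}|\le C|m|\operatorname{Im}\lambda .$$

Write $(A,B)=(\tilde A,\tilde B)\exp\int_{x_0}^x(ik+K_{11})$, and normalize the decaying solution by $\tilde A(\infty)=1$. By Eq. (A2), this normalization differs from Eq. (A1) by a factor that is analytic and nonzero up to $I$. For $H=|\tilde A|^2-|\tilde B|^2$ we find

$$\begin{aligned}H'&=2\operatorname{Re}\big[(K_{12}-\bar K_{21})\overline{\tilde A}\tilde B\big]+4(\operatorname{Re}K_{11}-\operatorname{Im}k)|\tilde B|^2\\&\le\operatorname{Im}\lambda\left[C|m|^2H+(C|m|^2+C|m|-3c_1)|\tilde B|^2\right].\end{aligned}$$

Choose $x_0$, independently of $\lambda$, so large that the last term is nonpositive. Since $H(\infty)=1$,

$$H(x_0)\ge\exp\left(-C\operatorname{Im}\lambda\,\|m\|_2^2\right).$$

Thus $1/\tilde A(x_0)$ and $\tilde B(x_0)/\tilde A(x_0)$ are bounded analytic functions on the rectangle. By the theorems of Fatou and Riesz, they have limits almost everywhere on $I$, and the first limit is nonzero almost everywhere. The transfer matrix from $x_0$ to any $x$ is entire and invertible, so $y^+(x)$ has finite nonzero boundary values.

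### 3. Time evolution

For smooth solutions, let $Y$ solve $Y_x=\mathsf UY$ and $Y_t=\mathsf VY$ with $Y(0,0)=1$. Both generators are traceless and lie in $su(1,1)$ for real $\lambda$.

For a general solution, use smooth approximations. Along a subsequence, $q_x(x,\cdot)$ converges in $L^2_{\rm loc}(dt)$ for almost every $x$. Integrating the time equation at one such $x$, and then the space equation, shows that the matrices $Y$ converge locally uniformly. The limit has the stated properties. It solves the space equation for every $t$ and the time equation for almost every $x$.

The local conservation laws for mass and momentum give continuous potentials, vanishing at $(0,0)$, with

$$\Xi_x=\eta,\qquad\Xi_t=j,\qquad\Pi_x=j,\qquad\Pi_t=\eta-\tfrac12\eta^2-|q_x|^2-\tfrac14\eta_{xx}.$$

Their space derivatives are bounded in $L^2$, and their time derivatives in $L^1+L^2+\partial_xL^2$. Average each potential against a bump of width $1+t$ at the origin. The average differs from the value at $x$ by $O((1+|x|+t)^{1/2})$, and its time derivative is $O((1+t)^{-1/2})$. This proves the stated growth bound.

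For fixed $t$, the increments $\Xi(\cdot,t)-\Xi(\cdot,0)$ and $\Pi(\cdot,t)-\Pi(\cdot,0)$ tend to zero at infinity. Indeed, their convolutions with a fixed bump do, and their derivatives are in $L^2$. Hence

$$\Theta(x,t)-\Theta_0(x)\longrightarrow k\lambda t\qquad(|x|\to\infty).\tag{A3}$$

Choose $x_n\to+\infty$ at which the time equation holds and $\int_0^t|q_x(x_n,t')|^2dt'\to0$. Since $q(\cdot,t')-q(\cdot,0)$ is continuous in $H^1$, it tends to zero at $x_n$, uniformly for $t'\in[0,t]$. After conjugation by $e^{i\varphi(x_n,0)\sigma_3/2}$, the matrix $\mathsf V(x_n,\cdot)$ therefore converges in $L^1(0,t)$ to $\lambda\mathsf U_0$. It follows that

$$Y(x_n,t)\,y^+(0;q)=e^{i\Theta_0(x_n)+ik\lambda t}\,e^{i\varphi(x_n,0)\sigma_3/2}\,[e_++o(1)].$$

This solution of the space equation decays along $x_n$, so it is a multiple of $y^+(\cdot-x;q(x+\cdot,t))$. By Eq. (A1), the latter has the exponent $i\Theta(x_n,t)-i\Theta(x,t)$ at $x_n$. Equation (A3) identifies the multiple as $\pm e^{i\Theta(x,t)}$, which is Eq. (9) for $y^+$. The same argument with $x_n\to-\infty$ gives Eq. (9) for $y^-$. ∎

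## References

[1] W. G. Unruh, Phys. Rev. Lett. **46**, 1351 (1981).

[2] L. J. Garay, J. R. Anglin, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. **85**, 4643 (2000).

[3] E. O. Silva, *Dark-soliton branch blocking in transonic Bose–Einstein condensate flows*, arXiv:2605.27863.

[4] Th. Busch and J. R. Anglin, Phys. Rev. Lett. **84**, 2298 (2000).

[5] S. K. Ivanov and A. M. Kamchatnov, *Motion of dark solitons in a non-uniform flow of Bose–Einstein condensate*, arXiv:2208.12283.

[6] J. Holmer and N. Malik, *Effective dynamics of gray solitons in a slowly varying momentum field*, arXiv:2611.40193.

[7] F. Béthuel, P. Gravejat, and D. Smets, Ann. Sci. Éc. Norm. Supér. **48**, 1327 (2015); P. Gravejat and D. Smets, Proc. London Math. Soc. **111**, 305 (2015).

[8] M. Kowalczyk and Y. Martel, arXiv:2507.03966; J. Holmer and N. Malik, arXiv:2611.40174.

[9] S. Cuccagna and R. Jenkins, Commun. Math. Phys. **343**, 921 (2016). See also *Modified scattering and asymptotic stability of dark solitons for the Gross–Pitaevskii equation*, arXiv:2612.51180.

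[10] F. Michel, R. Parentani, and R. Zegers, Phys. Rev. D **93**, 065039 (2016).

[11] S. Kotani, in *Stochastic Analysis*, edited by K. Itô (North-Holland, 1984), p. 225; C. Remling, Ann. Math. **174**, 125 (2011). See also *On limit set of KdV flow: An extension of Remling theorem*, arXiv:1304.6785.

[12] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[13] P. Gérard, Contemp. Math. **473**, 129 (2008).

[14] G.-Q. Chen, H. Frid, and Y. Li, Commun. Math. Phys. **228**, 201 (2002).

[15] F. Béthuel, P. Gravejat, and J.-C. Saut, Contemp. Math. **473**, 55 (2008), arXiv:0902.3804.

[16] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **37**, 823 (1973).

[17] F. Gesztesy and H. Holden, *Soliton Equations and Their Algebro-Geometric Solutions*, Vol. I (Cambridge University Press, 2003).

[18] F. Béthuel, P. Gravejat, J.-C. Saut, and D. Smets, Indiana Univ. Math. J. **57**, 2611 (2008), arXiv:0804.0746.

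[19] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[20] P. Hartman and A. Wintner, Amer. J. Math. **77**, 45 (1955).

[21] H. Koch and X. Liao, Adv. Math. **377**, 107467 (2021).
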